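\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\numberwithin{equation}{section}

\title{A short construction of positive Einstein metrics\\ on infinitely many four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Ozuch's theorem that $\#_k(\mathbb S^2\times\mathbb S^2)$ and $k\CP\#(2k+1)\CPb$ carry Einstein metrics of positive scalar curvature for all $k\geqslant2$.

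We multiply the right-hand side of one of the torus-reduced Einstein equations by a parameter $t\in[0,1]$. At $t=0$ the system becomes Serrin's overdetermined problem, which is solved by a flat round disk. The Leray-Schauder degree then gives a solution at $t=1$. The a priori estimate follows from the maximum principle on the orbit space. The proof uses neither conical metrics nor blow-up analysis, and its only linearized operator is a Fourier multiplier.
\end{abstract}

\section{Introduction}

The Einstein equation for a Riemannian metric $g$ is
\[
 \Ric(g)=\lambda g,\qquad\lambda\in\mathbb R,
\]
and a solution is called positive when $\lambda>0$. Before 2026, the only closed simply connected four-manifolds known to carry one were $\mathbb S^4$ and the del Pezzo surfaces \cite{Pag78,Tia90,CLW08}. Ozuch \cite{Ozu26} and, independently, Li-Sun \cite{LS26} showed that there are infinitely many. The purpose of this article is to prove Ozuch's theorem by an elementary argument on the unit disk.

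\subsection{Known constructions and main result}

We know of four constructions, all of which use an action of $\mathbb T^2$.
\begin{itemize}
\item Ozuch \cite{Ozu26} decreases a cone angle along a principal orbit, starting from two K\"ahler-Einstein metrics. Openness rests on Fredholm theory at cone points and corners and on a singular Obata theorem. Closedness rests on a volume bound and on the exclusion of Ricci-flat bubbles.
\item Li-Sun \cite{LS26} reach a much larger class of manifolds, which contains Ozuch's. They glue in conical gravitational instantons and count solutions in moduli spaces of conical Einstein metrics.
\item Broder-Lafuente \cite{BL26} treat $\#_k(\mathbb S^2\times\mathbb S^2)$ with a mod $2$ degree for conical metrics. They use the $b$-calculus, a blow-up analysis and a uniqueness theorem on $\mathbb S^2\times\mathbb S^2$.
\item Chu-Stern \cite{CS26} treat $\#_k(\mathbb S^2\times\mathbb S^2)$ by a min-max scheme for the total scalar curvature. It yields a weak solution, whose regularity is the main difficulty.
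\end{itemize}
We keep the manifold fixed and deform the equation.

\begin{theorem}[Ozuch]\label{thm:main}
Let $k\geqslant2$. Each of the smooth manifolds
\[
 M_k:=\#_k(\mathbb S^2\times\mathbb S^2)\qquad\text{and}\qquad N_k:=k\CP\#(2k+1)\CPb
\]
carries a smooth Riemannian metric $g$ with $\Ric(g)=3g$.
\end{theorem}

The two families are treated together, and no Einstein metric is needed as an input. We do not address the further results of \cite{Ozu26} on conical metrics and on the limit $k\to+\infty$.

\subsection{The reduced equations and their deformation}

Let $\D=\{|z|<1\}$, and view the hyperbolic plane $\HH$ as the set of positive symmetric $2\times2$ matrices of determinant one. On $\D\times\mathbb T^2$, with angles $\phi_1,\phi_2$ of period $2\pi$, consider
\begin{equation}\label{eq:ansatz}
 g=\tfrac16h+\rho\,\Phi_{ij}\,d\phi_i\,d\phi_j,\qquad h:=\frac m\rho\,|dz|^2,
\end{equation}
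where $\rho,m>0$ and $\Phi:\D\to\HH$. Put $\ell:=\log\rho$ and $\Delta_\rho:=\rho^{-1}\diver(\rho\nabla\,\cdot\,)$. For $t\in[0,1]$, we study the system
\begin{equation}\label{eq:system}
 \begin{gathered}
 -\Delta\rho=m,\qquad \tau_\rho(\Phi):=\Delta_\rho\Phi-|\nabla\Phi|^2\Phi=0,\qquad -\Delta\log m=t\,\mathcal S,\\
 \text{where}\qquad\mathcal S:=\frac m\rho+\frac12|\nabla\ell|^2+\frac12|\nabla\Phi|^2,
 \end{gathered}
\end{equation}
together with the constraint
\begin{equation}\label{eq:constraint}
 T:=\rho_{zz}-(\log m)_z\,\rho_z+\tfrac t2\rho\bigl(\ell_z^2+\langle\Phi_z,\Phi_z\rangle\bigr)=0.
\end{equation}
Derivatives of $\Phi$ are measured in the hyperbolic metric, extended complex bilinearly. The circle $\partial\D$ is divided into arcs $I_j$ labelled by vectors $v_j\in\mathbb Z^2$, and the boundary conditions are
\begin{equation}\label{eq:boundary}
 \rho=0\ \text{ on }\partial\D,\qquad\text{and}\qquad
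 \frac{m}{|\nabla\rho|^2\,\Phi(v_j,v_j)^t}\longrightarrow\kappa\ \text{ at }I_j,
\end{equation}
for some constant $\kappa>0$ independent of $j$.

At $t=1$, equations \eqref{eq:system} and \eqref{eq:constraint} say that $\Ric(g)=3g$, and \eqref{eq:boundary} with $\kappa=6$ says that the circle $v_j$ closes up with angle $2\pi$ over $I_j$. At $t=0$, the map $\Phi$ decouples and the metric $m|dz|^2$ is flat. For that metric, $\rho$ has Laplacian $-1$, zero boundary values and constant normal derivative. This is Serrin's problem \cite{Ser71}.

\subsection{Strategy and analytic ingredients}

The ansatz, the labels $v_j$ and a dihedral symmetry are taken from \cite{Ozu26}. The new ingredients are the deformation \eqref{eq:system}, its formulation as a compact fixed point problem for one continuous function, and a direct a priori bound in the coordinate $z$.
\medskip

\noindent\emph{Analytic setup.} A density $m$ determines $\rho$, then $\Phi$, and then a new density through the last equation of \eqref{eq:system} (Section~\ref{sec:map}). Chu-Stern \cite{CS26} also eliminate the shape of the fibers in favor of their area. We construct $\Phi$ by comparison with a model map, following Weinstein \cite{Wei96}. Only H\"older estimates are needed at the boundary, and the same barriers give them along the arcs and at their endpoints.
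\medskip

\noindent\emph{Recovery of the constraint.} For every $t$, the quadratic differential $T\,dz^2$ is holomorphic, and \eqref{eq:boundary} forces it to vanish (Proposition~\ref{prop:constraint}). For $t=1$, this idea is in \cite{Wis03,Ozu26}.
\medskip

\noindent\emph{Compactness.} Ozuch bounds the curvature of the orbit space by a Bochner formula and deduces gradient bounds for $\rho$ \cite[Section~5.1]{Ozu26}; the curvature bound also appears in \cite{BL26}. We show that his argument extends to $0<t<1$, where it needs no control of the curvature at the boundary. The Schwarz lemma arguments of Ahlfors \cite{Ahl38} and Yau \cite{Yau78} then compare $h$ with the Poincar\'e metric, and this bounds $m$ (Section~\ref{sec:compactness}).
\medskip

\noindent\emph{Degree and smoothness.} At $t=0$ there is exactly one fixed point, and it is nondegenerate. The resulting metric at $t=1$ is of class $W^{1,p}$ with $p>4$ on the closed manifold, so it is smooth in harmonic coordinates (Section~\ref{sec:proof}). Two linear estimates are proved in Appendix~\ref{sec:appendix}.

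\section{Geometric setup}

Fix $k\geqslant2$ and $\epsilon\in\{0,1\}$, and put $n:=(2+\epsilon)(k+1)$ and $a:=2\pi/n$. We write
\[
 \delta:=1-|z|^2,\qquad V_0:=4\delta^{-2},\qquad z=e^{i\zeta},\qquad\zeta=x+iy,\qquad U:=\{|x|<\tfrac23a,\ 0<y<1\}.
\]
Thus $V_0|dz|^2=|d\zeta|^2/\sinh^2y$ is the Poincar\'e metric. The operators $\nabla$ and $\Delta$ are Euclidean. They refer to $\zeta$ in formulas written in terms of $x,y$, and to $z$ otherwise.

\subsection{The manifolds and their symmetries}

Define $v_j\in\mathbb Z^2$, for $j\in\mathbb Z$, by
\[
 v_{-1}:=e_2,\qquad v_0:=e_1,\qquad v_{j-1}+v_{j+1}=\epsilon v_j.
\]
Consecutive vectors form a basis, and $v_{j+2+\epsilon}=-v_j$. The \emph{rods} are the $n$ arcs $I_j:=\{ja<x<(j+1)a,\ y=0\}$, and their endpoints are the \emph{corners}. Let $M$ be obtained from $\overline\D\times\mathbb T^2$ by collapsing the circle generated by $v_j$ over $I_j$, and the whole torus over each corner. It is a closed smooth manifold. Near the corner $\zeta=0$ and its two rods, a chart is
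\begin{equation}\label{eq:chart}
 (\xi_1e^{i\phi_1},\xi_2e^{i\phi_2})\in\mathbb C^2,\qquad\text{where}\quad 2\zeta=(\xi_2+i\xi_1)^2,\quad\xi_1,\xi_2\geqslant0.
\end{equation}
At the corner $\zeta=ja$, one uses $\zeta-ja$ and the basis $(v_j,v_{j-1})$ in the same way.

The diffeomorphism type of $M$ is classical \cite{OR70}. For $\epsilon=0$, the labels repeat the pair $(e_1,e_2)$ up to sign, $k+1$ times. One pair gives $\mathbb S^4$ and each further pair adds a summand $\mathbb S^2\times\mathbb S^2$, so $M=M_k$. For $\epsilon=1$, they repeat $(e_1,e_1-e_2,e_2)$. This is $M_k$ blown up at $k+1$ corners, all with the same orientation since a rotation of the disk permutes them. As $(\mathbb S^2\times\mathbb S^2)\#\CPb=\CP\#2\CPb$, we get $M=M_k\#(k+1)\CPb=N_k$.

We regard $\HH$ as the hyperboloid of the Lorentzian product $\langle S,S\rangle:=-\det S$ on symmetric matrices. Its distance is given by $\cosh d(S,S')=-\langle S,S'\rangle$. Placing $S$ and $S'$ on a coordinate geodesic, one sees that unit vectors $W\in T_S\HH$ and $W'\in T_{S'}\HH$ satisfy
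\begin{equation}\label{eq:lorentz}
 |\langle W,W'\rangle|\leqslant\cosh d(S,S')\qquad\text{and}\qquad|\langle S,W'\rangle|\leqslant\sinh d(S,S').
\end{equation}
We use the Fermi coordinates $(s,\sigma)$ along the geodesic of diagonal matrices:
\begin{equation}\label{eq:fermi}
 \Phi=\begin{pmatrix}e^s\cosh\sigma&\sinh\sigma\\ \sinh\sigma&e^{-s}\cosh\sigma\end{pmatrix},
 \qquad g_{\HH}=d\sigma^2+\cosh^2\!\sigma\,ds^2.
\end{equation}

The maps $\mathsf A:v_j\mapsto v_{j+1}$ and $\mathsf B:v_j\mapsto v_{-1-j}$ belong to $\mathrm{GL}(2,\mathbb Z)$, which acts isometrically on $\HH$ by $\mathsf C\cdot S:=\mathsf C^{-\mathsf T}S\mathsf C^{-1}$. We call $\Phi$ \emph{equivariant} if
\[
 \Phi(x+a,y)=\mathsf A\cdot\Phi(x,y)\qquad\text{and}\qquad\Phi(-x,y)=\mathsf B\cdot\Phi(x,y),
\]
and we call a function \emph{invariant} if it is $a$-periodic and even in $x$. For such objects, boundary estimates need only be proved on $U$. The matrix $\mathsf A$ acts as a rotation of order $2+\epsilon$ about a point $S_o\in\HH$, which $\mathsf B$ also fixes. Every equivariant map thus has $\Phi(0)=S_o$. Since the angle of rotation exceeds $\pi/3$, comparison with a Euclidean triangle gives
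\begin{equation}\label{eq:displacement}
 d(S,S_o)\leqslant d(S,\mathsf A\cdot S)\qquad\text{for all }S\in\HH.
\end{equation}

\subsection{Ricci curvature}

\begin{proposition}\label{prop:ricci}
If $(\rho,\Phi,m)$ is a smooth solution of \eqref{eq:system} and \eqref{eq:constraint} with $t=1$, then the metric \eqref{eq:ansatz} satisfies $\Ric(g)=3g$ on $\D\times\mathbb T^2$.
\end{proposition}

\begin{proof}
Put $h':=h/6$ and $G:=\rho\Phi$. By the standard formulas for torus-invariant metrics \cite[Section~4.2]{Lot10}, the mixed Ricci curvatures vanish, and the vertical and horizontal parts are
\[
 G^{-1}\Ric^{\rm v}=-\tfrac1{2\rho}\diver_{h'}(\rho\,G^{-1}dG),\qquad
 \Ric^{\rm h}=K_{h'}h'-\Hess_{h'}\ell-\tfrac12d\ell^2-\tfrac12\Phi^*g_{\HH}.
\]
We have $\diver(\rho\,G^{-1}\nabla G)=(\Delta\rho)I+\rho\,\Phi^{-1}\tau_\rho(\Phi)=-mI$, so $\Ric^{\rm v}=3G$. The Euclidean trace of $\Ric^{\rm h}$ is $-\Delta\log m-\frac12|\nabla\ell|^2-\frac12|\nabla\Phi|^2=m/\rho$, which is the Euclidean trace of $3h'$. The $dz^2$-component of $\Ric^{\rm h}$ is $-T/\rho=0$.
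\end{proof}

\subsection{The model map}

Write $\Delta_y$ and $\tau_y$ for the operators $\Delta_\rho$ and $\tau_\rho$ with weight $y$. In the chart \eqref{eq:chart}, the flat metric of $\mathbb C^2$ has $\rho=y$ and shape
\[
 \Phi_0:=\operatorname{diag}(e^{s_0},e^{-s_0}),\qquad s_0:=\log\tan\frac{\arg\zeta}2=\log\frac{y}{|\zeta|+x}.
\]
Since $y\nabla s_0=|\zeta|\nabla\arg\zeta$, we have $|\nabla s_0|=1/y$ and $\Delta_ys_0=0$. Hence $\tau_y(\Phi_0)=0$.

\begin{lemma}\label{lem:model}
There is a smooth equivariant map $\Phi_*:\D\to\HH$ such that $y|\nabla\Phi_*|+|\tau_y(\Phi_*)|$ is bounded on $\{y<1\}$, and $d(\Phi_*,\Phi_0)$ is bounded on $\{|x|<\frac9{10}a,\ y<1\}$.
\end{lemma}

\begin{proof}
Use the coordinates $b:=\log\Phi_{11}$ and $\omega:=\Phi_{12}/\Phi_{11}$, in which $g_{\HH}=db^2+e^{2b}d\omega^2$ and $\mathsf{AB}$ acts by $(b,\omega)\mapsto(b,\epsilon-\omega)$. Choose a smooth $\chi(x)$ with $\chi=0$ for $x\leqslant a/3$ and $\chi(a-x)=1-\chi(x)$. For $0\leqslant x\leqslant a$, put
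\[
 b:=(1-\chi(x))\,s_0(x,y)+\chi(x)\,s_0(a-x,y),\qquad\omega:=\epsilon\chi(x).
\]
This map equals $\Phi_0$ for $x\leqslant a/3$ and intertwines $x\mapsto a-x$ with $\mathsf{AB}$, so it has a smooth equivariant extension. For $a/3\leqslant x\leqslant2a/3$, the function $b-\log y$ is smooth and even in $y$. The components $\Delta_yb-e^{2b}|\nabla\omega|^2$ and $\Delta_y\omega+2\nabla b\cdot\nabla\omega$ of the tension are therefore bounded, and the stated bounds follow. Finally, we contract the map to $S_o$ along geodesics as $y$ goes from $1$ to $2$.
\end{proof}

\section{The fixed point problem}\label{sec:map}

Let $\alpha\in\{\frac12,\frac35\}$. The first value comes from the a priori estimate, and the second is used where $\alpha>\frac12$ is needed. Put
\[
 \|u\|_\alpha:=\sup_\D|u|+\sup_\D\delta^{1-\alpha}|\nabla u|.
\]
This norm controls the norm of $C^\alpha(\overline\D)$. Likewise, a bound for $|u|+y^{1-\alpha}|\nabla u|$ on $U$ controls the norm of $C^\alpha(\overline U)$.

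For a continuous invariant function $m$ on $\D$ with $0<m\leqslant\Lambda\delta^{\alpha-1}$, let $\rho$ solve $-\Delta\rho=m$ with zero boundary values. We call $m$ \emph{$(\alpha,\Lambda)$-admissible} if moreover $\rho(0)=1$. In this section $m$ is admissible, and constants depend only on $k$, $\epsilon$, $\alpha$ and $\Lambda$ unless stated otherwise.

\subsection{The orbit area}

\begin{lemma}\label{lem:area}
We have $\|\log(\rho/\delta)\|_\alpha\leqslant C$.
\end{lemma}

\begin{proof}
Comparison with the radial solution for the integrable source $\Lambda\delta^{\alpha-1}$ gives $\rho\leqslant C\delta$, and interior estimates give $|\nabla\rho|\leqslant C$. So $\rho\geqslant\frac12$ on a fixed disk about $0$, and superharmonicity gives $\rho\geqslant C^{-1}\delta$. Finally, $(\Delta+2y^{-1}\partial_y)(\rho/y)=y^{-1}\Delta\rho=O(y^{\alpha-2})$, and Lemma~\ref{lem:linear}(b) gives $|\nabla(\rho/y)|\leqslant Cy^{\alpha-1}$ near the boundary.
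\end{proof}

We write $\rho=ye^f$. For each $Y>0$, the lemma gives $C_Y$ such that
\begin{equation}\label{eq:f}
 |f|+y^{1-\alpha}|\nabla f|\leqslant C_Y\qquad\text{on }\{y\leqslant Y\}.
\end{equation}
In particular, $\rho\in C^1(\overline\D)$ and $|\nabla\rho|=e^f$ on $\partial\D$. Since $\Delta_\rho=\Delta_y+\nabla f\cdot\nabla$, for $p\in\{0,\alpha\}$ we have the barriers
\begin{equation}\label{eq:barriers}
 \psi_p(y):=\int_y^Yr^{p-1}e^{C_Yr^\alpha/\alpha}\,dr\geqslant0,\qquad
 \Delta_\rho\psi_p=\Bigl(\frac py+C_Yy^{\alpha-1}+f_y\Bigr)\psi_p'\leqslant-p\,y^{p-2}
\end{equation}
on $\{y\leqslant Y\}$. The function $\psi_\alpha$ is bounded, while $\psi_0\to+\infty$ as $y\to0$.

\subsection{The harmonic map}

We call $\Phi$ \emph{$\rho$-harmonic} if $\tau_\rho(\Phi)=0$. These maps are the critical points of $\int\rho|\nabla\Phi|^2$, or equivalently the $\vartheta$-independent harmonic maps for the metric $|dz|^2+\rho^2d\vartheta^2$. We use three classical facts about maps to $\HH$, for a positive weight $\rho$ with H\"older continuous gradient on a closed disk.
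\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Smooth boundary values have a unique $\rho$-harmonic extension, continuous on the closed disk and $C^2$ inside \cite{Mor48,HKW77}.
\item A $\rho$-harmonic map from the unit disk into a ball of $\HH$ satisfies interior $C^{1,1/2}$ bounds depending only on the radius of the ball and on $\sup|\nabla\log\rho|$ \cite{GH82}.
\item For $C^2$ maps, $\Delta_\rho d(\Phi,\Phi')\geqslant-|\tau_\rho(\Phi)|-|\tau_\rho(\Phi')|$ weakly. If $\Phi$ is $\rho$-harmonic, then $\Delta_\rho d(\Phi,S_o)^2\geqslant2|\nabla\Phi|^2$. Both follow from the convexity of the distance \cite{SY79}.
\end{enumerate}

\begin{proposition}\label{prop:harmonic}
There is a unique equivariant $\rho$-harmonic map $\Phi:\D\to\HH$ at bounded distance from $\Phi_*$. It satisfies $d(\Phi,\Phi_*)+\delta|\nabla\Phi|\leqslant C$. In the coordinates \eqref{eq:fermi}, with $\bar s:=s-s_0$, we have
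\begin{equation}\label{eq:decay}
 |\bar s|+y^{-\alpha}|\sigma|+y^{1-\alpha}\bigl(|\nabla\bar s|+|\nabla\sigma|\bigr)\leqslant C\qquad\text{on }U.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: uniqueness.} The distance $D$ between two such maps is bounded, and $\Delta_\rho D\geqslant0$. The maximum principle for $D-\varepsilon\psi_0$, with $\varepsilon\to0$, gives $\sup D\leqslant\sup_{\{y\geqslant Y\}}D$. As $Y\to+\infty$, the right-hand side tends to $D(0)=0$.

\emph{Step 2: existence.} For $\frac12<r<1$, let $\Phi_r$ be the $\rho$-harmonic map on $\{|z|\leqslant r\}$ with boundary values $\Phi_*$. It is equivariant by uniqueness. Put $D:=d(\Phi_r,\Phi_*)$ and $\bar D:=1+\max D$. Testing the second inequality of (H3) against the square of a cutoff function gives
\[
 \int_{|z|<1/4}|\nabla\Phi_r|^2\leqslant C\bar D^2.
\]
By the Courant-Lebesgue argument, for $\eta<\frac14$ some circle about $0$ with radius in $(\eta,\frac14)$ has an image of length at most $C\bar D|\log4\eta|^{-1/2}$. Fix $\eta$, independently of $r$, so that this is at most $\bar D/2$. By \eqref{eq:displacement}, $d(\Phi_r,S_o)\leqslant\bar D/2$ on this circle, and by (H3) also inside it. Thus $D\leqslant\bar D/2+C$ on $\{|z|\leqslant\eta\}$.

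Take $Y:=-\log\eta$. On $\{\eta<|z|<r\}$, Lemma~\ref{lem:model} and \eqref{eq:f} give $|\tau_\rho(\Phi_*)|\leqslant Cy^{\alpha-2}$, so $\Delta_\rho(D-C\psi_\alpha)\geqslant0$ for a suitable $C$. Since $D=0$ on $\{|z|=r\}$, we get $\bar D\leqslant\bar D/2+C$, that is, $\bar D\leqslant C$. By (H2), a subsequence of $\Phi_r$ converges as $r\to1$ to the desired map. Applied on disks of radius comparable to $\delta$, (H2) also gives $\delta|\nabla\Phi|\leqslant C$.

\emph{Step 3: reduction of \eqref{eq:decay} to a barrier.} On $\{|x|<\frac9{10}a,\ y<1\}$, the function
\[
 c:=\cosh d(\Phi,\Phi_0)=\cosh\sigma\cosh\bar s
\]
is bounded by a constant $c_1$, so $\sigma$ and $\bar s$ are bounded. Below we shrink the range of $x$ finitely many times, always keeping it larger than $[-\frac23a,\frac23a]$. For $x_0$ in this range, put $R:=|\zeta-x_0|$. Let $0<\beta\leqslant\alpha$, and suppose that on each half-disk $\{R<R_0,\ y>0\}$ there is a function $\Psi$ with
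\begin{equation}\label{eq:super}
 \Delta_\rho\Psi\leqslant|\nabla\Phi|^2\Psi,\qquad C^{-1}R^\beta\leqslant\Psi\leqslant CR^\beta,
\end{equation}
where $R_0$ and $C$ are uniform. We claim that \eqref{eq:decay} then holds with $\beta$ in place of $\alpha$.

The entry $\Phi_{12}=\sinh\sigma$ solves $\Delta_\rho\Phi_{12}=|\nabla\Phi|^2\Phi_{12}$. The maximum principle for $\pm\Phi_{12}-C\Psi-\varepsilon\psi_0$, with $\varepsilon\to0$, gives $|\Phi_{12}|\leqslant C\Psi$. At $x=x_0$ this reads $|\sigma|\leqslant Cy^\beta$, and interior estimates give $|\nabla\sigma|\leqslant Cy^{\beta-1}$. Next, the equation $\diver(\rho\cosh^2\!\sigma\,\nabla s)=0$ gives
\[
 \Delta_y\bar s=-(\nabla f+2\tanh\sigma\,\nabla\sigma)\cdot\nabla s=O(y^{\beta-2}).
\]
By Lemma~\ref{lem:linear}(b), $|\nabla\bar s|\leqslant Cy^{\beta-1}$, which proves the claim.

\emph{Step 4: two barriers.} Since $\Delta_yR^\beta=\beta(\beta+1)R^{\beta-2}$ and $y\leqslant R$, we have
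\begin{equation}\label{eq:power}
 y^2\Delta_\rho R^\beta\leqslant\bigl(\beta(\beta+1)+Cy^\alpha\bigr)R^\beta.
\end{equation}
Differentiating $c=-\langle\Phi,\Phi_0\rangle$ gives
\[
 \Delta_\rho c=\bigl(|\nabla\Phi|^2+y^{-2}\bigr)c-2\langle\nabla\Phi,\nabla\Phi_0\rangle-\nabla f\cdot\langle\Phi,\nabla\Phi_0\rangle.
\]
Put $\mathsf e:=y|\nabla\Phi|$. By \eqref{eq:lorentz}, $y^2\Delta_\rho c\geqslant(\mathsf e-1)^2-Cy^\alpha$ and $y|\nabla c|\leqslant C$. Hence $\Psi:=R^\beta(2c_1-c)$ satisfies
\[
 \frac{y^2\Delta_\rho\Psi}\Psi-\mathsf e^2\leqslant C\beta+Cy^\alpha-\frac{(\mathsf e-1)^2}{2c_1}-\mathsf e^2
 \leqslant C\beta+Cy^\alpha-\frac1{1+2c_1}.
\]
This gives \eqref{eq:super} for some small $\beta$ and $R_0$. By Step~3, we now know that $\mathsf e\geqslant y|\nabla s|\geqslant1-Cy^\beta$. As $\alpha(\alpha+1)\leqslant\frac{24}{25}$, \eqref{eq:power} shows that $\Psi:=R^\alpha$ satisfies \eqref{eq:super} with exponent $\alpha$, for a smaller $R_0$. A second application of Step~3 proves \eqref{eq:decay}.
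\end{proof}

\subsection{The compact map}

The reference density
\[
 m_*:=\frac{1-|z|^2}{|1-z^n|}
\]
is invariant and satisfies $\delta/2\leqslant m_*\leqslant2$ and $-\Delta\log m_*=V_0$. Moreover, $\log m_*-\log(y/|\zeta|)$ is smooth on $\overline U$.

Let $\mathcal X$ be the Banach space of invariant functions $u\in C^0(\overline\D)$ with $u(0)=0$. Given $(t,u)\in[0,1]\times\mathcal X$, let $m$ be the constant multiple of $m_*^te^u$ for which $\rho(0)=1$. It is bounded in terms of $\sup|u|$, hence admissible for both values of $\alpha$. Let $\Phi$ be the map of Proposition~\ref{prop:harmonic}.

By \eqref{eq:f} and \eqref{eq:decay}, we have near the boundary
\begin{equation}\label{eq:leading}
 y^2|\nabla\ell|^2=1+O(y^\alpha)\qquad\text{and}\qquad y^2|\nabla\Phi|^2=1+O(y^\alpha).
\end{equation}
Since $m/\rho\leqslant C\delta^{\alpha-2}$, it follows that $|\mathcal S-V_0|\leqslant C\delta^{\alpha-2}$ on $\D$. On $I_j$, let $q$ be the boundary value of $\log(\Phi(v_j,v_j)/m_*)$. For $0<x<\frac23a$, we have $s_0-\log(y/|\zeta|)\to-\log2$ as $y\to0$, so $q$ is the sum of $\bar s(x,0)$ and a fixed function which is smooth on $[0,\frac23a]$. As $q$ is invariant, it extends across the corners with $\|q\|_{C^\alpha(\partial\D)}\leqslant C$. By Lemma~\ref{lem:linear}(a), we may solve
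\begin{equation}\label{eq:dirichlet}
 -\Delta\tilde u=t(\mathcal S-V_0)\ \text{ in }\D,\qquad\tilde u=2\log|\nabla\rho|+tq\ \text{ on }\partial\D.
\end{equation}
We define $\mathcal F(t,u):=\tilde u-\tilde u(0)\in\mathcal X$.

\begin{proposition}\label{prop:map}
The map $\mathcal F:[0,1]\times\mathcal X\to\mathcal X$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the density $m$ of $(t,u)$ is $(\alpha,\Lambda)$-admissible, then $\|\mathcal F(t,u)\|_\alpha\leqslant C(k,\epsilon,\alpha,\Lambda)$.
\item It is continuous and sends bounded sets to relatively compact sets.
\item If $\mathcal F(t,u)=u$, then $(\rho,\Phi,m)$ is smooth in $\D$ and satisfies \eqref{eq:system} and \eqref{eq:boundary}.
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds above and Lemma~\ref{lem:linear}(a) give (a), and hence the compactness in (b). Let $(t_i,u_i)\to(t,u)$. Then $m_i\to m$ pointwise and boundedly, so $\rho_i\to\rho$ in $C^1_{\rm loc}$. By (H2) and the uniqueness in Proposition~\ref{prop:harmonic}, $\Phi_i\to\Phi$ in $C^1_{\rm loc}$. The functions $f_i$ and $\bar s_i$ are bounded in $C^\alpha(\overline U)$, so they converge uniformly, and so do the boundary values in \eqref{eq:dirichlet}. Every limit point of $\tilde u_i$ therefore solves \eqref{eq:dirichlet} for $(t,u)$, which proves continuity.

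At a fixed point, $\log m-t\log m_*-\tilde u$ is constant, so \eqref{eq:dirichlet} becomes the last equation of \eqref{eq:system} together with \eqref{eq:boundary}. Interior Schauder estimates, applied in turn to the three equations, give smoothness.
\end{proof}

\subsection{Recovery of the constraint}

\begin{proposition}\label{prop:constraint}
If $t\in[0,1]$ and $\mathcal F(t,u)=u$, then $T=0$.
\end{proposition}

\begin{proof}
We take $\alpha=\frac35$ and allow constants to depend on $u$.

\emph{Step 1: $T$ is holomorphic.} The first two equations of \eqref{eq:system} give
\[
 \begin{gathered}
 4\partial_{\bar z}\bigl(\rho_{zz}-(\log m)_z\rho_z\bigr)=-\rho_z\,\Delta\log m,\qquad
 4\partial_{\bar z}(\rho\,\ell_z^2)=-\rho_z\Bigl(\frac{2m}\rho+|\nabla\ell|^2\Bigr),\\
 4\partial_{\bar z}\bigl(\rho\langle\Phi_z,\Phi_z\rangle\bigr)=-\rho_z|\nabla\Phi|^2.
 \end{gathered}
\]
Hence $4T_{\bar z}=-\rho_z(\Delta\log m+t\mathcal S)=0$.

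\emph{Step 2: growth at the boundary.} The first two terms of $T\,dz^2$ form the $(2,0)$-part of the Hessian of $\rho$ for the metric $m|dz|^2=:e^W|d\zeta|^2$. So $T\,dz^2=\widehat T\,d\zeta^2$, with
\[
 \widehat T=\rho_{\zeta\zeta}-W_\zeta\rho_\zeta+\tfrac t2\rho\bigl(\ell_\zeta^2+\langle\Phi_\zeta,\Phi_\zeta\rangle\bigr).
\]
By Proposition~\ref{prop:map}(a), we have on $U$
\begin{equation}\label{eq:w}
 W=t\log(y/|\zeta|)+w,\qquad|w|+y^{1-\alpha}|\nabla w|\leqslant C.
\end{equation}
On the disk of radius $\frac12\operatorname{Im}\zeta_0$ about $\zeta_0\in U$, the function $\rho-e^{f(\zeta_0)}y$ is $O(y^{1+\alpha})$. Its Laplacian $-e^W$ is bounded and has gradient $O(1/y)$. Schauder estimates thus give $|\nabla^2\rho|\leqslant Cy^{\alpha-1}$. Inserting \eqref{eq:f}, \eqref{eq:decay}, \eqref{eq:w} and $(\partial_\zeta s_0)^2=-\bar\zeta/(4\zeta y^2)$, we find on $U$
\[
 \widehat T=te^f\Bigl[-\frac1{2i}\Bigl(\frac1{2iy}-\frac1{2\zeta}\Bigr)-\frac1{8y}\Bigl(1+\frac{\bar\zeta}\zeta\Bigr)\Bigr]+O(y^{\alpha-1}).
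\]
The bracket vanishes identically. A primitive $\Theta$ of the holomorphic form $\widehat T\,d\zeta=izT\,dz$ therefore extends continuously to $\overline\D$, including the corners.

\emph{Step 3: the boundary condition.} Let $x$ range over $[x_1,x_2]\subset(0,\frac23a)$ and let $y\to0$. The functions
\[
 W_x,\quad\ell_x,\quad s_x,\quad W_y-t/y,\quad\ell_y-1/y,\quad s_y-1/y,\quad|\nabla\sigma|
\]
are all $O(y^{\alpha-1})$, and $\rho/y=\rho_y+O(y^\alpha)$. Consequently,
\[
 \begin{aligned}
 -2\operatorname{Im}\widehat T&=\rho_{xy}-\tfrac12(W_x\rho_y+W_y\rho_x)+\tfrac t2\rho\bigl(\ell_x\ell_y+\langle\Phi_x,\Phi_y\rangle\bigr)\\
 &=\rho_yE_x+O(y^{2\alpha-1}),\qquad\text{where}\quad E:=\log\rho_y-\tfrac12W+\tfrac t2s+\tfrac12\log\kappa.
 \end{aligned}
\]
By \eqref{eq:boundary}, $E\to0$ as $y\to0$. Since $E_y=O(y^{\alpha-1})$, we get $E=O(y^\alpha)$. An integration by parts now gives
\[
 \int_{x_1}^{x_2}\operatorname{Im}\widehat T\,dx=O(y^{2\alpha-1})\longrightarrow0.
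\]
By symmetry, $\operatorname{Im}\Theta$ is constant on each rod, and by continuity it is constant on $\partial\D$. Hence $\Theta$ is constant and $T=0$.
\end{proof}

\section{Compactness}\label{sec:compactness}

In this section, $0<t<1$ and $\mathcal F(t,u)=u$. We prove the following estimate.

\begin{proposition}\label{prop:apriori}
There is a universal constant $\Lambda_0$ such that $m\leqslant\Lambda_0\delta^{-1/2}$.
\end{proposition}

Write $h=V|dz|^2$, with $V:=m/\rho$, and let $K$ be its Gauss curvature. Norms, traces, determinants and trace-free parts $(\cdot)^\circ$ of tensors refer to $h$. Put
\[
 H:=\Hess_h\ell,\quad A:=d\ell\otimes d\ell,\quad B:=t\,\Phi^*g_{\HH},\quad L:=\operatorname{tr}A,\quad N:=\operatorname{tr}B,\quad P:=N-L.
\]
Equations \eqref{eq:system} and \eqref{eq:constraint} give $\Delta_h\rho=-\rho$, $\Delta_h\ell=-1-L$, and
\begin{align}
 H&=-\tfrac12(1+L)h-\tfrac12(tA+B)^\circ,\label{eq:hessian}\\
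 2K=-\Delta_h\log V&=t\bigl(1+\tfrac12L\bigr)+\tfrac12N-1-L=\tfrac12P-(1-t)\bigl(1+\tfrac12L\bigr).\label{eq:gauss}
\end{align}

\subsection{Estimates on the orbit area}

\begin{lemma}\label{lem:bochner}
We have $P\leqslant\frac43$ on $\D$.
\end{lemma}

\begin{proof}
Since $t<1$, \eqref{eq:leading} gives $P<0$ near $\partial\D$. If the lemma fails, $P$ has an interior maximum greater than $\frac43$, and we compute at that point. Put $X:=\langle A^\circ,B^\circ\rangle$. From \eqref{eq:hessian} and $|A^\circ|^2=\frac12L^2$, we get
\[
 \begin{aligned}
 \langle H,A\rangle&=-\tfrac12(1+L)L-\tfrac t4L^2-\tfrac12X,\\
 \langle H,B\rangle&=-\tfrac12(1+L)N-\tfrac t2X-\tfrac12|B^\circ|^2,\\
 |H|^2&=\tfrac12(1+L)^2+\tfrac{t^2}8L^2+\tfrac t2X+\tfrac14|B^\circ|^2.
 \end{aligned}
\]
Let $\mathscr D:=\Delta_h+\langle d\ell,d\,\cdot\,\rangle$. Since $\mathscr D\ell=-1$ and $\operatorname{tr}\nabla^hd\Phi=-d\Phi(\nabla^h\ell)$, the Bochner formulas for $\ell$ and for $\Phi$ read
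\[
 \tfrac12\mathscr DL=|H|^2+KL-\langle H,A\rangle,\qquad
 \tfrac12\mathscr DN=t|\nabla^hd\Phi|^2+KN-\langle H,B\rangle+\tfrac2t\det B.
\]
We subtract them. As $|B^\circ|^2=\frac12N^2-2\det B$ and $\det B\geqslant0$, we have $\frac14|B^\circ|^2+\frac2t\det B\geqslant\frac18N^2$, so
\begin{equation}\label{eq:bochner}
 0\geqslant\tfrac12\mathscr DP\geqslant t|\nabla^hd\Phi|^2+KP+\tfrac12(1+L)(P-1-L)-\tfrac{t(t+2)}8L^2+\tfrac18N^2-\tfrac12X.
\end{equation}
Put $\mu:=\frac{1+t}2$. The tensor $\nabla^hd\Phi+\mu\operatorname{Sym}(d\ell\otimes d\Phi)$ has trace $(\mu-1)\,d\Phi(\nabla^h\ell)$. Expanding the squared norm of its trace-free part gives
\[
 t|\nabla^hd\Phi|^2\geqslant\bigl(\tfrac12-\mu\bigr)\langle A,B\rangle-\tfrac{\mu^2}2LN-\mu\langle d\ell,dN\rangle.
\]
Here $\langle A,B\rangle=X+\frac12LN$. At the maximum, $dN=dL$, so $\langle d\ell,dN\rangle=2\langle H,A\rangle$. Therefore
\[
 t|\nabla^hd\Phi|^2\geqslant\tfrac12X+\bigl(\tfrac14-\tfrac\mu2-\tfrac{\mu^2}2\bigr)LN+\mu L+\mu\bigl(\mu+\tfrac12\bigr)L^2.
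\]
Insert this in \eqref{eq:bochner}, with $N=L+P$, $t(t+2)=4\mu^2-1$ and $K=\frac14P-(1-\mu)(1+\frac12L)$. The terms in $X$ and in $L^2$ cancel, and there remains
\[
 0\geqslant(1-\mu)L\Bigl(\frac{1+\mu}2P-1\Bigr)+\frac38P^2+\frac t2P-\frac12.
\]
For $\frac12<\mu<1$ and $P>\frac43$, the right-hand side is positive, a contradiction.
\end{proof}

\begin{corollary}\label{cor:gradient}
Every ascending gradient line of $\rho$ converges to $0$. Moreover $\rho\leqslant1$, and
\begin{equation}\label{eq:gradient}
 \tfrac23\bigl(\rho^{-1/2}-1\bigr)\leqslant L\leqslant\rho^{-2}-1.
\end{equation}
\end{corollary}

\begin{proof}
Since $B\geqslant0$, every unit vector $\nu$ satisfies $|B^\circ(\nu,\nu)|\leqslant\frac12N\leqslant\frac12L+\frac23$. At a critical point of $\rho$, \eqref{eq:hessian} thus gives $H\leqslant-\frac16h$, so all critical points are nondegenerate maxima. The positive superlevel sets of $\rho$ are compact, so the basins of attraction of these maxima are disjoint open sets covering $\D$. Hence there is only one critical point, and it is $0$ by symmetry. In particular, $\rho\leqslant\rho(0)=1$.

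Along a gradient line with unit tangent $\nu$, we have $-dL/d\ell=-2H(\nu,\nu)=1+L+\frac t2L+B^\circ(\nu,\nu)$. Hence
\[
 \tfrac13+\tfrac12L\leqslant-\frac{dL}{d\ell}\leqslant2+2L.
\]
Integrating from the origin, where $\ell=L=0$, gives \eqref{eq:gradient}.
\end{proof}

\subsection{Comparison with the Poincar\'e metric}

\begin{lemma}\label{lem:schwarz}
We have $\frac12\rho^3\leqslant V/V_0\leqslant12e\,\rho^{1/2}$ on $\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} and Lemma~\ref{lem:bochner}, $-\frac23\leqslant\Delta_h\log V\leqslant1+L$, while $\Delta_h\log V_0=2V_0/V$. We also know that $\rho$ is comparable to $\delta$ and that $C^{-1}\delta\leqslant m\leqslant C$, with constants which may depend on $u$. Hence the functions
\[
 \varphi_-:=\log(V/V_0)-3\ell\qquad\text{and}\qquad\varphi_+:=\log(V/V_0)-\tfrac12\ell-\rho
\]
tend to $+\infty$ and to $-\infty$, respectively, at $\partial\D$.

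At a minimum point of $\varphi_-$, \eqref{eq:gradient} gives $2V_0/V\leqslant4(1+L)\leqslant4\rho^{-2}$. So $\min e^{\varphi_-}\geqslant\frac12$, which is the lower bound. At a maximum point of $\varphi_+$, \eqref{eq:gradient} gives
\[
 \frac{2V_0}V\geqslant-\frac23+\frac{1+L}2+\rho\geqslant\frac13\rho^{-1/2}-\frac12+\rho\geqslant\frac16\rho^{-1/2},
\]
because $\frac16\rho^{-1/2}+\rho\geqslant3\cdot144^{-1/3}>\frac12$ by the inequality of arithmetic and geometric means. So $\max e^{\varphi_+}\leqslant12$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
By \eqref{eq:gradient}, $L\geqslant|\ell|/3$. The gradient line from a point of $\{\rho\geqslant\frac12\}$ to the origin therefore has $h$-length at most $\int_0^{\log2}\sqrt{3/r}\,dr<3$. On this set $V_0\leqslant16V$, so its Poincar\'e length is less than $12$. Hence $\rho<\frac12$ on the fixed annulus $\{\tanh6\leqslant|z|<1\}$.

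On this annulus, \eqref{eq:gradient} gives $\rho L\geqslant\frac16\rho^{1/2}$. Since $L=|\nabla\rho|^2/(\rho m)$, this reads
\[
 -\Delta\rho=m\leqslant6\rho^{-1/2}|\nabla\rho|^2.
\]
So $\int_0^\rho e^{12\sqrt r}\,dr$ is subharmonic there. Comparing it with a multiple of $-\log|z|$ gives $\rho\leqslant C\delta$ on the annulus, and hence on $\D$, with $C$ universal. By Lemma~\ref{lem:schwarz}, we conclude that
\[
 m=\rho V\leqslant48e\,\rho^{3/2}\delta^{-2}\leqslant\Lambda_0\delta^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The flat disk and the degree}

\begin{lemma}\label{lem:flat}
The only fixed point of $\mathcal F_0:=\mathcal F(0,\cdot)$ is $u=0$. The map $\mathcal F_0$ is smooth, and $1$ is not an eigenvalue of its derivative at $0$.
\end{lemma}

\begin{proof}
At a fixed point, $m$ is positive and continuous on $\overline\D$, and $T=0$ says that $\rho_{\bar z}/m$ is holomorphic. This function vanishes at $0$ by symmetry. So $\rho_{\bar z}/(zm)$ is holomorphic, and it is real on $\partial\D$ because $\nabla\rho$ is normal there. It is therefore a real constant, and $\rho$ is radial. Then $\log m$ is radial and harmonic, hence constant, and $u=0$.

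For $\varphi\in C^0(\overline\D)$, let $\Pi\varphi\in C^0(\partial\D)$ be the inward normal derivative of the solution of $-\Delta v=\varphi$ with zero boundary values. The operator $\Pi$ is bounded. For $\varphi=z^l$, we have $v=z^l\delta/(4l+4)$, so $\Pi z^l=z^l/(2l+2)$. Up to an additive constant, $\mathcal F_0(u)$ is the harmonic extension of $2\log\Pi(e^u)$. Hence $\mathcal F_0$ is smooth, $\mathcal F_0(0)=0$, and $D\mathcal F_0(0)u$ is the harmonic extension of $4\Pi u$, up to a constant. If $D\mathcal F_0(0)u=u$, then $u$ is harmonic, and the Fourier coefficients of its boundary values satisfy
\[
 \hat u(l)=\frac2{|l|+1}\,\hat u(l)\qquad\text{for }l\neq0.
\]
Since $\hat u(0)=u(0)=0$, and $\hat u(\pm1)=0$ by invariance, we get $u=0$.
\end{proof}

\begin{proposition}\label{prop:existence}
The map $\mathcal F(1,\cdot)$ has a fixed point.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:apriori}, the density of any fixed point with $0<t<1$ is $(\frac12,\Lambda_0)$-admissible. By Proposition~\ref{prop:map}(a) and Lemma~\ref{lem:flat}, all fixed points with $0\leqslant t<1$ thus lie in one open ball $\mathcal B\subset\mathcal X$ about $0$.

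We use three properties of the Leray-Schauder degree \cite{LS34}, \cite[Chapter~2]{Dei85}. It is constant along a compact homotopy without fixed points on $\partial\mathcal B$. It equals $\pm1$ if there is exactly one fixed point and the derivative there does not have the eigenvalue $1$. It vanishes if there is no fixed point. By Lemma~\ref{lem:flat}, $\mathcal F(t,\cdot)$ therefore has a fixed point $u_t\in\mathcal B$ for each $t<1$. By Proposition~\ref{prop:map}(b), a subsequence of $u_t$ converges as $t\to1$ to a fixed point of $\mathcal F(1,\cdot)$.
\end{proof}

\subsection{Smoothness at the rods and corners}

Let $(\rho,\Phi,m)$ be the solution given by Proposition~\ref{prop:existence}. Multiplying $\rho$ and $m$ by the same constant preserves \eqref{eq:system} and \eqref{eq:constraint}, and divides $\kappa$ by this constant. We may thus assume that $\kappa=6$. By Propositions~\ref{prop:ricci} and~\ref{prop:constraint}, the metric \eqref{eq:ansatz} satisfies $\Ric(g)=3g$ on $M\setminus Z$, where $Z$ is the union of the $n$ spheres lying over $\partial\D$.

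\begin{lemma}\label{lem:sobolev}
The metric $g$ extends to a continuous Riemannian metric on $M$, of class $W^{1,p}$ for every $p<5$.
\end{lemma}

\begin{proof}
Take $\alpha=\frac35$. By equivariance, it suffices to work over $U$, near $Z$, in the chart \eqref{eq:chart}. There $y=\xi_1\xi_2$, $e^{s_0}=\xi_1/\xi_2$ and $|d\zeta|^2=2|\zeta|(d\xi_1^2+d\xi_2^2)$. In terms of the unit forms $\eta_i:=\xi_i\,d\phi_i$, \eqref{eq:fermi} and \eqref{eq:w} give
\[
 g=\gamma_0\,g_{\mathbb C^2}+\gamma_1\eta_1^2+\gamma_2\eta_2^2+2\gamma_3\eta_1\eta_2,
\]
where
\[
 \gamma_0=\tfrac13e^{w-f},\qquad\gamma_1=e^{f+\bar s}\cosh\sigma-\gamma_0,\qquad\gamma_2=e^{f-\bar s}\cosh\sigma-\gamma_0,\qquad\gamma_3=e^f\sinh\sigma.
\]
As $w$, $f$, $\bar s$ and $\sigma$ are bounded, $g$ is uniformly equivalent to $g_{\mathbb C^2}$. By \eqref{eq:f}, \eqref{eq:decay} and \eqref{eq:w}, each $\gamma_i$ is $C^\alpha$ in $\zeta$, hence in $\xi$, and
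\[
 |\nabla_\xi\gamma_i|\leqslant C|\xi|(\xi_1\xi_2)^{\alpha-1}\leqslant C\bigl(\xi_1^{\alpha-1}+\xi_2^{\alpha-1}\bigr).
\]
On $\{\xi_1=0\}$, condition \eqref{eq:boundary} reads $2e^{w-2f-\bar s}=6$, that is, $\gamma_1=0$. By symmetry, $\gamma_2=0$ on $\{\xi_2=0\}$. The function $\gamma_3$ vanishes on both axes. Thus $|\gamma_i|+|\gamma_3|\leqslant C\xi_i^\alpha$ for $i=1,2$, and $g$ extends continuously. Since the Euclidean derivative of $\eta_i$ has norm $1/\xi_i$, we obtain
\[
 |\partial g|\leqslant C\bigl(\xi_1^{-2/5}+\xi_2^{-2/5}\bigr),
\]
which is locally in $L^p(\mathbb C^2)$ for $p<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We conclude with the regularity argument of DeTurck-Kazdan \cite{DK81}. Fix $p\in(4,5)$. A $W^{1,p}$ metric with $p$ greater than the dimension has harmonic coordinates of class $W^{2,p}\subset C^1$ about every point, in which it is still $W^{1,p}$ \cite[Corollary~2.8]{JLS17}. In these coordinates, the Einstein equation off $Z$ reads
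\[
 \partial_a(g^{ab}\partial_bg_{ij})=Q_{ij}(g,\partial g)-6g_{ij},
\]
with $Q$ quadratic in $\partial g$. Since $Z$ has codimension two, cutoff functions at distance $\varepsilon$ from $Z$ have gradients tending to zero in $L^{p/(p-1)}$. So the equation holds weakly across $Z$.

Its right-hand side lies in $L^{p/2}$ and its coefficients are H\"older continuous. As long as $p<8$, elliptic regularity gives $g\in W^{1,p_1}_{\rm loc}$ with $\frac1{p_1}=\frac1p-(\frac14-\frac1p)$. After finitely many steps, $g\in W^{1,p}_{\rm loc}$ for every finite $p$, and Schauder estimates then show that $g$ is smooth in these coordinates.

The transition maps between harmonic charts are harmonic for a smooth metric, hence smooth. These charts thus define a smooth structure on $M$ for which $g$ is smooth and $\Ric(g)=3g$. It is $C^1$-compatible with the original structure, and $C^1$-diffeomorphic smooth manifolds are diffeomorphic \cite[Chapter~2]{Hir76}. Since $M=M_k$ for $\epsilon=0$ and $M=N_k$ for $\epsilon=1$, the theorem follows.
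\end{proof}

\appendix

\section{Auxiliary estimates}\label{sec:appendix}

\begin{lemma}\label{lem:linear}
Let $0<\beta<1$. Equations are understood in the sense of distributions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|F|\leqslant\Lambda\delta^{\beta-2}$ on $\D$ and $\|b\|_{C^\beta(\partial\D)}\leqslant\Lambda$, then $-\Delta u=F$ has a unique solution $u\in C^0(\overline\D)$ with boundary values $b$, and $\|u\|_\beta\leqslant C\Lambda$.
\item Let $j\in\{1,2\}$. Suppose that $u\in C^1$ satisfies $|u|\leqslant\Lambda$ and $|\Delta u+jy^{-1}u_y|\leqslant\Lambda y^{\beta-2}$ on a half-disk $\{|\zeta-x_0|<r,\ y>0\}$. Then $|\nabla u|\leqslant C\Lambda y^{\beta-1}$ on the concentric half-disk of radius $r/2$, with $C=C(\beta,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating the Poisson integral gives the bound for the harmonic extension of $b$, so we may assume $b=0$. We have
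\[
 -\Delta\delta^\beta=4\beta(1-\beta|z|^2)\,\delta^{\beta-2}\geqslant4\beta(1-\beta)\,\delta^{\beta-2}.
\]
The Green potential $u$ of $F$ therefore satisfies $|u|\leqslant C\Lambda\delta^\beta$, and interior estimates bound its gradient. Uniqueness follows from the maximum principle.

(b) Regard $u$ as a function of $X=(x,X')\in\mathbb R\times\mathbb R^{j+1}$, with $y=|X'|$. It is defined on a ball minus the axis, where its Laplacian $F$ satisfies $|F|\leqslant\Lambda|X'|^{\beta-2}$. Let $v$ be the Newtonian potential of $F$, extended by zero. Integrating first in the direction of the axis, we find
\[
 |\nabla v(X)|\leqslant C\Lambda\int_{\mathbb R^{j+1}}|X'-Y'|^{-j}\,|Y'|^{\beta-2}\,dY'=C'\Lambda|X'|^{\beta-1},
\]
where the integral converges because $0<\beta<1$. In the same way, $|v|\leqslant C\Lambda$ on the ball. The bounded function $u-v$ is harmonic off the axis, which has codimension at least two. It is therefore harmonic on the ball, and the interior gradient estimate concludes the proof.
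\end{proof}

\end{document}
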